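\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}

\title[The Tate conjecture and unitary Shimura varieties]{The Tate conjecture over finite fields and unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
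Let $S$ be a compact Shimura variety attached to a Hermitian form of signature $(r,s)$. If $s=1$, we prove the Tate conjecture for every good reduction of $S$, in all codimensions outside the interval $[\frac{r+1}{4},\frac{3r-1}{4}]$. If $s=2$ and $r\geq 4$, we prove it at almost all inert primes, in all codimensions outside $[\frac r2,\frac{3r}{2}]$. In the second case the whole cohomology in these degrees is algebraic, although the Hodge conjecture for $S$ is open already in codimension two. In both cases homological and numerical equivalence agree, and the zeta function has a pole of the predicted order. The cycles come from abelian varieties when $s=1$. When $s=2$ they come from line bundles on Deligne--Lusztig threefolds, which we extend through the Ekedahl--Oort stratification. The proofs use a theorem of Bergeron, Millson and Moeglin and, for $s=1$, the Tate conjecture for abelian varieties over finite fields; see \S\ref{depend}.
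\end{abstract}

\maketitle

\section{Introduction}

We study algebraic cycles on the reductions modulo $p$ of unitary Shimura varieties. Let us start by describing the varieties in question.

\subsection{}\label{setup}
Let $F\neq\Q$ be a totally real field and let $E$ be a CM quadratic extension of $F$. We view $E$ as a subfield of $\C$ by a fixed embedding $\tau_1$. Let $V$ be a Hermitian space over $E$ of dimension $m=r+s\geq 3$, with $r\geq s\geq1$. We assume that $V$ has signature $(r,s)$ at $\tau_1$ and is positive definite at the other real places of $F$. Let $X$ be the domain of negative $s$-planes in $V\otimes_E\C$. If $\Gamma\subset\SU(V)(F)$ is a neat congruence subgroup, then
$$S=S(\Gamma)=\Gamma\backslash X$$
is a smooth projective variety of dimension $N=rs$. For $s=1$ it is a quotient of the complex $r$-ball.

We fix a model of $S$ over a number field $M$, with $E\subset M\subset\C$. A \emph{good reduction} of $S$ at a finite place $v$ of $M$ is the special fibre $S_v$ of a smooth projective model over the local ring at $v$. Statements about almost all $v$ refer to the fibres of one model over $\cO_M[1/n]$, for some $n$. We say that $v$ is \emph{inert} if the prime of $F$ below it is inert in $E$.

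\subsection{}
Let $Y$ be a smooth projective variety over a finite field $\F_q$ of characteristic $p$. Let $\F$ be an algebraic closure of $\F_q$ and let $\ell\neq p$ be a prime. A class in $H^{2c}(Y_{\F},\Q_\ell(c))$ is \emph{algebraic} if it is a $\Q_\ell$-linear combination of classes of subvarieties of $Y_{\F}$. It is a \emph{Tate class} if it is fixed by Frobenius. The Tate conjecture in codimension $c$ says that every Tate class is algebraic. By averaging over the Galois group, the cycles can then be taken to be defined over $\F_q$.

Our first result concerns ball quotients.

\begin{thm}\label{T1}
Suppose that $s=1$, let $S_v$ be any good reduction of $S$, and let $c\in[0,r]\setminus[\frac{r+1}{4},\frac{3r-1}{4}]$ be an integer. Then, for every $\ell\neq p$, the Tate conjecture holds for $S_v$ in codimension $c$, and Frobenius acts semisimply on $H^{2c}(S_{v,\F},\Q_\ell)$.
\end{thm}

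When $s=2$, no finite cover of $S$ has a non-constant map to an abelian variety, and a different source of cycles is needed.

\begin{thm}\label{T2}
Suppose that $s=2$ and $r\geq4$. For almost all inert places $v$, every $\ell\neq p$ and every integer $c\in[0,2r]\setminus[\frac r2,\frac{3r}{2}]$, all classes in $H^{2c}(S_{v,\F},\Q_\ell(c))$ are algebraic. In particular the Tate conjecture holds for $S_v$ in codimension $c$.
\end{thm}

\noindent
\textit{Remarks.} 1. These cycles do not come from characteristic zero. In Theorem \ref{T2} the complex variety $S$ has $h^{1,1}=1$, by Lemma \ref{L:small}, while $h^{2,0}\neq0$ for small $\Gamma$ \cite[Ch.~VIII]{BW}. So the geometric Picard number jumps from $1$ to $1+2h^{2,0}$.

2. Theorem \ref{T2} applies in particular to the specializations of Hodge classes. For $s=2$, the Hodge classes of degree $4$ that are not spanned by special cycles and Chern classes are not known to be algebraic on $S$ itself; compare \cite{BMM}.

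3. Our proof gives the conclusion of Theorem \ref{T2} also when $s=1$, $r\geq6$ and $c$ is as in Theorem \ref{T1}.

4. We prove nothing in the excluded intervals around the middle codimension, nor at split primes when $s=2$.

\subsection{}
Tate also conjectured that the order of the pole of the zeta function $\zeta(Y,z)$ at $z=c$ is the rank $\rho_c(Y)$ of the group of codimension $c$ cycles on $Y$ modulo numerical equivalence \cite{T94}. This form of the conjecture follows as well.

\begin{cor}
Let $S_v$ and $c$ be as in Theorem \ref{T1} or Theorem \ref{T2}. Then numerical and $\ell$-adic homological equivalence agree on cycles of codimension $c$, and $\zeta(S_v,z)$ has a pole of order $\rho_c(S_v)$ at $z=c$. If $r\geq4$, the $\ell$-primary part of the Brauer group of $S_v$ is finite.
\end{cor}

\begin{proof}
The range of $c$ is stable under $c\mapsto N-c$. Frobenius is semisimple in degrees $2c$ and $2N-2c$; in Theorem \ref{T2} it even has finite order after the Tate twist. Poincar\'e duality therefore restricts to a perfect pairing between the two spaces of Tate classes, and both spaces are spanned by cycles. It follows that a numerically trivial cycle has class zero. It also follows that the intersection matrix, whose entries are integers, has rank equal to the dimension of these spaces. By semisimplicity and the Weil conjectures, this dimension is the order of the pole. The last statement is equivalent to the Tate conjecture for $c=1$ \cite[\S4]{T94}.
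\end{proof}

\subsection{Earlier work}
Tate classes on Shimura varieties modulo $p$ have been studied by Tian and Xiao \cite{TX}, Helm, Tian and Xiao \cite{HTX}, Xiao and Zhu \cite{XZ}, and recently van den Hove \cite{vdH}. These authors treat the middle degree, use the irreducible components of the basic locus as cycles, and assume that the Satake parameter at $p$ is sufficiently general. Our theorems concern degrees away from the middle. They cover the whole cohomology group and need no condition on Satake parameters.

Over number fields, Bergeron, Millson and Moeglin \cite{BMM} proved the Hodge and Tate conjectures for ball quotients in codimensions outside $]\frac r3,\frac{2r}3[$. Their cycles have Hodge type $(c,c)$. After reduction modulo $p$, every Hodge type can contribute Tate classes.

\subsection{A general theorem}
Over a finite field there is no known analogue of the Lefschetz $(1,1)$ theorem. The divisors in Theorem \ref{T2} come from the following criterion, which does not involve Shimura varieties.

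\begin{thm}\label{T3}
Let $Y$ be a smooth projective scheme over $\F$ of pure dimension $N\geq 3$. Let $Y_3\subset Y_4\subset\dots\subset Y_N=Y$ be reduced closed subschemes with the following properties.
\begin{enumerate}
\item For $j\geq4$, the scheme $Y_j\setminus Y_{j-1}$ is smooth of pure dimension $j$, and it is the non-vanishing locus of a section of an ample line bundle on $Y_j$.
\item There is a smooth scheme $T^\circ$ of finite type over $\F$ and a morphism $T^\circ\to Y_3$ with dense image such that $H^2(Y,\Q_\ell)\to H^2(T^\circ,\Q_\ell)$ is zero.
\end{enumerate}
Then $H^2(Y,\Q_\ell(1))$ is spanned by classes of divisors.
\end{thm}

No assumption is made on the singularities of the $Y_j$.

\subsection{Organisation of the paper}
The argument has four steps.

The first step takes place over $\C$ and occupies Part 1. We show that, on a suitable congruence cover, each class of small degree becomes a polynomial in Chern classes and classes of degree $s$ (Theorem \ref{T:gen}). This is a short deduction from \cite{BMM}, where the classes of small degree are shown to be theta lifts and the relevant cocycles are shown to factor. For $s=1$ and degree $2$ it is in Stover--Toledo \cite{ST}, who attribute the argument to Bergeron. Products of theta one-forms are also the source of the cycles in \cite{OAI}.

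The second step, in Section \ref{S:ball}, is the case $s=1$. Here the first step shows that the cohomology of small degree comes from a CM abelian variety through algebraic correspondences. These correspondences survive reduction, and Theorem \ref{T1} follows.

The third step, in Section \ref{S:Pic}, is the proof of Theorem \ref{T3}. We construct line bundles on $Y_3$ by descent, and extend them from each $Y_{j-1}$ to $Y_j$ by a Grothendieck--Lefschetz argument. The use of Frobenius to cross nilpotent thickenings, and of torsion to glue line bundles over $\F$, is borrowed from Keel \cite{Keel}. Other Lefschetz theorems for Picard groups of singular schemes are proved in \cite{BdJ}.

The fourth step, in Section \ref{S:EO}, checks the hypotheses of Theorem \ref{T3} for the Ekedahl--Oort stratification. Induction along these strata by means of Hasse invariants has been used before for coherent cohomology \cite{Box,GK} and for connectedness \cite{WZ}. What makes it work here is that, at an inert prime, the strata of dimension at most $3$ are covered by Deligne--Lusztig varieties of Coxeter elements. Their $H^2$ has no part of weight $2$.

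\subsection{}\label{depend}
Two of the quoted results deserve comment. Theorem \ref{T:BMM}, from \cite{BMM}, rests on the endoscopic classification for unitary groups \cite{Mok}, and hence on the stabilization of the twisted trace formula. We use it as published. It is not needed for Theorem \ref{T3}, nor for the case $c=1$ of Theorem \ref{T2}.

Theorem \ref{T1} also uses the Tate conjecture for abelian varieties over finite fields. Milne \cite{Mil} deduced this from the Hodge conjecture for CM abelian varieties, which is proved in the recent preprint \cite{OAI}; see \cite[Theorem 3.1]{Mil2}. For $c=1$, Tate's theorem \cite{T66} is enough. Theorem \ref{T2} uses neither result.

\part{Characteristic zero}

\section{Cohomological representations of small degree}

\subsection{Notations}
Let $G=\SU(r,s)$, let $K_\infty$ be a maximal compact subgroup, and let $\g=\mathfrak k\oplus\p$ be the complexified Cartan decomposition. Put
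$$H^\bullet=\varinjlim_\Gamma H^\bullet(S(\Gamma),\C),$$
where $\Gamma$ runs over the neat congruence subgroups. The transition maps are injective. The algebra $\mathcal C=(\wedge^\bullet\p^*)^{K_\infty}$ of invariant forms embeds in $H^\bullet$. It is the cohomology ring of the Grassmannian of $s$-planes in $\C^m$, so it is generated by the Chern classes of the tautological bundle of rank $s$. We call these simply \emph{the Chern classes}.

We recall the following facts from \cite{BW,VZ}. Matsushima's formula gives a decomposition $H^k=\bigoplus_\pi H^k(\pi)$. Here $\pi$ runs over the cohomological unitary representations of $G$, and $H^k(\pi)$ is the tensor product of $\Hom_{K_\infty}(\wedge^k\p,\pi)$ with a multiplicity space independent of $k$. Each $\pi$ is a module $A_{\mathfrak q}$, attached to a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\mathfrak u$. The subalgebras $\mathfrak l$ and $\mathfrak u$ are the kernel and the sum of the positive eigenspaces of $\mathrm{ad}(x_{\mathfrak q})$, for a real diagonal matrix $x_{\mathfrak q}\in\mathfrak k$. Let $L$ be the corresponding Levi subgroup and put $R=R(\pi)=\dim(\mathfrak u\cap\p)$. Then
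\begin{equation}\label{VZ}
\dim\Hom_{K_\infty}(\wedge^{R+j}\p,\pi)=\dim\big(\wedge^j(\mathfrak l\cap\p)^*\big)^{L\cap K_\infty}\qquad(j\in\Z).
\end{equation}
For $j=0$ the left-hand space is a line, and its generator does not vanish on $\wedge^R(\mathfrak u\cap\p)$.

For $a+b\leq r$, let $A_{b,a}$ be the module attached to
$$x_{\mathfrak q}=\mathrm{diag}(\underbrace{1,\dots,1}_{b},0,\dots,0,\underbrace{-1,\dots,-1}_{a};\underbrace{0,\dots,0}_{s}),$$
taken modulo scalars. It has $R=(a+b)s$, and $H^R(A_{b,a})$ has Hodge type $(bs,as)$. In \cite{BMM} this module is written $A(b\times s,a\times s)$.

\begin{lem}\label{L:small}
If $R(\pi)<r$, then $\pi$ is one of the $A_{b,a}$.
\end{lem}

\begin{proof}
Write $L=\mathrm S(\prod_i\U(r_i,s_i))$, so that $R=rs-\sum_ir_is_i$. If every $s_i$ were at most $s-1$, we would have $R\geq r$. So some $s_i$ equals $s$, and the last $s$ entries of $x_{\mathfrak q}$ have a common value. Let $b$ and $a$ count the other entries which are larger and smaller than this value. Up to conjugation by $K_\infty$, the space $\mathfrak u\cap\p$ is then the same as for $A_{b,a}$, and this space determines $\pi$.
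\end{proof}

\begin{lem}\label{L:chern}
For $\pi=A_{b,a}$ and $j\geq0$ we have $H^{R+j}(\pi)=\mathcal C^j\cdot H^R(\pi)$.
\end{lem}

\begin{proof}
Let $\varphi_0$ span $\Hom_{K_\infty}(\wedge^R\p,\pi)$ and let $e$ span $\wedge^R(\mathfrak u\cap\p)$. We must show that $\gamma\mapsto\varphi_0\wedge\gamma$ maps $\mathcal C^j$ onto $\Hom_{K_\infty}(\wedge^{R+j}\p,\pi)$. An invariant form $\gamma$ vanishes on every eigenvector of $\mathrm{ad}(x_{\mathfrak q})$ with non-zero eigenvalue. Hence
$$(\varphi_0\wedge\gamma)(e\wedge y)=\gamma(y)\,\varphi_0(e)\qquad\text{for }y\in\wedge^j(\mathfrak l\cap\p).$$
Since $\varphi_0(e)\neq0$, the rank of our map is at least the rank of the restriction $\mathcal C^j\to(\wedge^j(\mathfrak l\cap\p)^*)^{L\cap K_\infty}$. This is the restriction in cohomology from the Grassmannian of $s$-planes in $\C^m$ to that of $s$-planes in $\C^{m-a-b}$. It is surjective, because both rings are generated by Chern classes. We conclude by \eqref{VZ}.
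\end{proof}

\section{Theta classes as cup products}

\subsection{Notations}
Let $\A$ be the ring of adeles of $F$. Let $W$ be a Hermitian space over $E$ of dimension $n=a+b$ and of signature $(a,b)$ at $\tau_1$. We do not prescribe its other signatures. After the usual choices of characters, $\U(V)(\A)\times\U(W)(\A)$ acts by the Weil representation $\omega_W$ on a Schwartz space $\mathcal S_{W,\infty}\otimes\mathcal S_{W,f}$. The theta distribution $\Theta_W$ on this space is invariant under the rational points.

Choose an orthogonal basis of $W$ at each real place. This determines a Fock model of $\mathcal S_{W,\infty}$. At $\tau_1$ the Fock model is a polynomial ring. It contains variables $z_{\alpha,i}$, where $1\leq\alpha\leq r$ indexes the positive basis vectors of $V$ and $1\leq i\leq n$ indexes the basis vectors of $W$. Let $\xi_{\alpha,\beta}$ be the standard basis of the $(1,0)$-part of $\p^*$. If the $i$-th basis vector of $W$ is negative, put
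$$\psi_i=\bigwedge_{\beta=1}^s\Big(\sum_{\alpha=1}^rz_{\alpha,i}\,\xi_{\alpha,\beta}\Big).$$
If it is positive, use the conjugate forms $\bar\xi_{\alpha,\beta}$ instead. By \cite[\S5]{BMM}, the product $\psi_1\wedge\dots\wedge\psi_n$ is a $(\g,K_\infty)$-cocycle of type $(bs,as)$. Up to sign it is the cocycle called $\psi_{bs,as}$ there. Let $\varphi_W$ be its tensor product with the vacuum vectors at the other real places.

For $\phi\in\mathcal S_{W,f}$ and $g'\in\U(W)(\A)$, the function
$$g\longmapsto\Theta_W\big(\omega_W(g,g')(\varphi_W\otimes\phi)\big)\qquad(g\in G)$$
defines a closed form $\theta_W(g',\phi)$ of type $(bs,as)$ on $S(\Gamma)$, for every $\Gamma$ fixing $\phi$. We write $[\theta_W(g',\phi)]\in H^{ns}$ for its class. A different choice of orthogonal bases only translates $g'$ by an element of $\U(W)(F_\infty)$, up to a non-zero scalar.

We need the following result \cite[Theorems 7.8 and 9.3]{BMM}, which we have restricted to one connected component of the Shimura variety.

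\begin{thm}[Bergeron--Millson--Moeglin]\label{T:BMM}
Suppose that $a+b\geq1$ and $3(a+b)+|a-b|<2m$. Then $H^{(a+b)s}(A_{b,a})$ is spanned by the $A_{b,a}$-components of the classes
$$\int_{\U(W)(F)\backslash\U(W)(\A)}[\theta_W(g',\phi)]\,f(g')\,dg'.$$
Here $W$ has signature $(a,b)$ at $\tau_1$, the function $f$ is a cusp form on $\U(W)$, and $W$, $\phi$, $f$ and the characters vary.
\end{thm}

\begin{lem}\label{L:prod}
Each class $[\theta_W(g',\phi)]$, and each of the integrals above, is a linear combination of products of $n$ elements of $H^s$.
\end{lem}

\begin{proof}
Let $P\subset H^{ns}$ be the span of these products. Write $W=W_1\oplus\dots\oplus W_n$ as an orthogonal sum of lines over $E$, and use this decomposition at every real place. The Schwartz space and the theta distribution of $W$ are the tensor products of those of the $W_i$. The same is true of the action of $\SU(V)(\A)$, since this group has no non-trivial character. By construction $\varphi_W=\varphi_{W_1}\wedge\dots\wedge\varphi_{W_n}$. Therefore
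$$\theta_W(1,\phi_1\otimes\dots\otimes\phi_n)=\theta_{W_1}(1,\phi_1)\wedge\dots\wedge\theta_{W_n}(1,\phi_n).$$
Pure tensors span $\mathcal S_{W,f}$, so $[\theta_W(1,\phi)]\in P$ for all $\phi$.

Now fix $\phi$, and fix $\Gamma$ preserving it. For $\gamma\in\U(W)(F)$ and $g_f\in\U(W)(\A_f)$ we have
$$\theta_W(\gamma g_f,\phi)=\theta_W(1,\omega_W(g_f)\phi),$$
whose class lies in $P$. By real approximation the elements $\gamma g_f$ are dense in $\U(W)(\A)$. The map $g'\mapsto[\theta_W(g',\phi)]$ is continuous, with values in the finite-dimensional space $H^{ns}(S(\Gamma),\C)$. So all its values lie in the subspace $P\cap H^{ns}(S(\Gamma),\C)$, and so do its integrals.
\end{proof}

\subsection{}
Put $\nu=(r+1)/2$ if $s=1$, and $\nu=r$ if $s\geq2$. The condition on $c$ in Theorems \ref{T1} and \ref{T2} says that $2c<\nu$ or $2(N-c)<\nu$.

\begin{thm}\label{T:gen}
For every sufficiently small congruence subgroup $\Gamma'\subset\Gamma$, the covering $\pr:S'=S(\Gamma')\to S$ has the following property. For $k<\nu$, the space $\pr^*H^k(S,\Q)$ is contained in the subalgebra generated by $H^s(S',\Q)$ and the Chern classes.
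\end{thm}

\begin{proof}
Let $\mathcal R\subset H^\bullet$ be the subalgebra generated by $H^s$ and $\mathcal C$. We show by induction on $k<\nu$ that $H^k\subset\mathcal R$. The case $k=0$ is clear, so let $k>0$. Since $\nu\leq r$, Lemma \ref{L:small} shows that only the modules $A_{b,a}$ with $(a+b)s\leq k$ contribute to $H^k$.

If $(a+b)s<k$, then $H^k(A_{b,a})\subset\mathcal R$ by Lemma \ref{L:chern} and induction.

If $(a+b)s=k$, then $3(a+b)+|a-b|\leq4k/s<2m$, and Theorem \ref{T:BMM} applies. Let $\eta$ be one of the integrals in that theorem. It lies in $\mathcal R$ by Lemma \ref{L:prod}. It has Hodge type $(bs,as)$, so its only component on a module with $R=k$ is the $A_{b,a}$-component. Its other components lie in $\mathcal R$ by the previous case. So its $A_{b,a}$-component lies in $\mathcal R$, which completes the induction.

The cohomology of $S$ is finite-dimensional, so it involves only finitely many elements of $H^s$. They all come from $S(\Gamma')$ when $\Gamma'$ is small. This proves the statement with complex coefficients, and hence with rational coefficients.
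\end{proof}

\part{Characteristic $p$}

\section{Ball quotients}\label{S:ball}

\subsection{Notations}
In this section $s=1$. Let $\pr:S'\to S$ be as in Theorem \ref{T:gen}, and let $\mathrm{alb}:S'\to A$ be an Albanese map. The abelian variety $A$ is of CM type \cite[\S4]{Liu}; for surfaces this goes back to \cite{MR}. The algebra $\mathcal C$ is generated by the class $\lambda$ of a canonical divisor.

\subsection{Proof of Theorem \ref{T1}}
Suppose first that $2c<\nu$. The map $\mathrm{alb}^*$ is an isomorphism in degree $1$, and $\pr_*\pr^*$ is multiplication by the degree of $\pr$. So Theorem \ref{T:gen} shows that the map
\begin{equation}\label{surj}
\bigoplus_{j=0}^cH^{2j}(A,\Q(j))\longrightarrow H^{2c}(S,\Q(c)),\qquad
(x_j)\longmapsto\sum_j\pr_*\big(\lambda^{c-j}\cup\mathrm{alb}^*x_j\big),
\end{equation}
is surjective. Its $j$-th component is induced by an algebraic cycle $Z_j$ on $A\times S$, namely the image of $\lambda^{c-j}$ under $(\mathrm{alb},\pr)$.

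The finite \'etale cover $S'$, the variety $A$ and the cycles $Z_j$ are defined over a finite extension $M'$ of $M$. Since $A$ is of CM type, we may enlarge $M'$ so that $A$ has good reduction everywhere. Let $v'$ be a place of $M'$ above $v$, with residue field $\F_{q'}$. The product $A\times S$ has good reduction at $v'$, whether or not $S'$ does. Specialization of cycles is compatible with $\ell$-adic cycle classes \cite[\S20.3]{Ful}. So \eqref{surj} gives a surjection
\begin{equation}\label{surjp}
\bigoplus_{j=0}^cH^{2j}(A_{v',\F},\Q_\ell(j))\longrightarrow H^{2c}(S_{v,\F},\Q_\ell(c))
\end{equation}
induced by cycles defined over $\F_{q'}$.

The Frobenius of $\F_{q'}$ acts semisimply on the cohomology of an abelian variety. So it acts semisimply on the target of \eqref{surjp}. The same then holds for the Frobenius of $\F_q$, of which it is a power. By semisimplicity, every Tate class on $S_v$ is the image of a sum of Tate classes on $A_{v'}$. These are algebraic, by the Tate conjecture for abelian varieties over finite fields (\S\ref{depend}), and \eqref{surjp} preserves algebraic classes. This proves the theorem when $2c<\nu$.

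By the hard Lefschetz theorem \cite{Del}, a power of a hyperplane class gives a Frobenius equivariant isomorphism from degree $2c$ to degree $2N-2c$, with the appropriate twists. It sends algebraic classes to algebraic classes. This gives the remaining codimensions.\qed

\section{Extension of line bundles}\label{S:Pic}

\subsection{Notations}
In this section schemes are over $\F$ and cohomology has coefficients in $\Q_\ell$, unless a sheaf is indicated. We use two known theorems.

The first is an algebraization theorem \cite[Tag 0EL7]{Stacks}. Let $Z$ be a projective scheme and let $D$ be the zero scheme of a section of an ample line bundle. Assume that
$$\mathrm{depth}\,\cO_{Z,z}+\dim\overline{\{z\}}>2\qquad\text{for all }z\in Z\setminus D.$$
Then every vector bundle on the formal completion of $Z$ along $D$ comes from a vector bundle on an open neighbourhood of $D$. There is no condition at the points of $D$.

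The second is a descent theorem \cite[Theorem 4.1]{BS}: vector bundles on perfect schemes descend along the perfection of a proper surjective morphism. Recall also that $\Pic(Z_{\mathrm{perf}})=\Pic(Z)[1/p]$.

\begin{prop}\label{P:ext}
Let $Z$ be a reduced projective scheme and let $h$ be a section of an ample line bundle $\mathcal A$ on $Z$. Assume that $U=\{h\neq0\}$ is smooth of pure dimension $d\geq4$. Let $D$ be the complement of $U$, with its reduced structure. Then
$$\Pic(Z)[1/p]\longrightarrow\Pic(D)[1/p]$$
is surjective.
\end{prop}

\begin{proof}
Let $I$ be the ideal generated by $h$, and let $D_n$ be the subscheme defined by $I^n$. Let $Z'$ be the reduced closure of $U$. As $Z$ is reduced, multiplication by $h^n$ identifies $\mathcal A^{-n}|_{Z'}$ with $I^n$ for $n\geq 1$. The inclusion $I^{n+e}\subset I^n$ then becomes multiplication by $h^e$.

Let $\omega^\bullet$ be the dualizing complex of $Z'$. By Serre duality and Serre vanishing there is an $n_0\geq 1$ such that
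$$H^i(Z,I^n)^\vee=H^0\big(Z',\mathcal H^{-i}(\omega^\bullet)\otimes\mathcal A^n\big)\qquad(n\geq n_0).$$
For $i<d$ the coherent sheaf $\mathcal H^{-i}(\omega^\bullet)$ vanishes on $U$, so it is killed by a power of $h$. Since $d\geq4$, there is an $e\geq 1$ such that
\begin{equation}\label{prozero}
H^i(Z,I^{n+e})\longrightarrow H^i(Z,I^n)\quad\text{is zero for }i=2,3\text{ and }n\geq n_0.
\end{equation}

Let $n\geq n_0+2e$. We claim that the composite
\begin{equation}\label{comp}
H^2(Z,I^n/I^{2n})\to H^2(Z,I^{n-e}/I^{2n-2e})\to H^2(Z,I^{n-2e}/I^{2n-4e})
\end{equation}
is zero. Take a class in the image of the first arrow. Its coboundary in $H^3(Z,I^{2n-2e})$ comes from $H^3(Z,I^{2n})$, so it vanishes by \eqref{prozero}. The class therefore lifts to $H^2(Z,I^{n-e})$. By \eqref{prozero} again, this lift dies in $H^2(Z,I^{n-2e})$. This proves the claim.

The exact sequence
$$0\to I^n/I^{2n}\to\cO_{D_{2n}}^\times\to\cO_{D_n}^\times\to1$$
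places the obstruction to extending a line bundle from $D_n$ to $D_{2n}$ in $H^2(Z,I^n/I^{2n})$. These obstructions are compatible with the maps in \eqref{comp}. So, for every line bundle on $D_n$, its restriction to $D_{n-2e}$ extends to $D_{2n-4e}$.

Now let $\mathcal L$ be a line bundle on $D$. Choose $n_1>\max(4e,n_0+2e)$ and put $n_{i+1}=2n_i-4e$. This sequence is strictly increasing. Some power $\mathrm{Fr}^u$ of the absolute Frobenius of $D_{n_1}$ factors through $D$. Pulling back $\mathcal L$ gives a line bundle $\mathcal L_1$ on $D_{n_1}$ whose restriction to $D$ is $\mathcal L^{p^u}$. By the previous paragraph we obtain line bundles $\mathcal L_i$ on $D_{n_i}$, with isomorphisms $\mathcal L_{i+1}\cong\mathcal L_i$ over $D_{n_i-2e}$. The restrictions of the $\mathcal L_i$ to the $D_{n_i-2e}$ form a line bundle on the formal completion of $Z$ along $D$.

At every point $z\in U$ we have $\mathrm{depth}\,\cO_{Z,z}+\dim\overline{\{z\}}=d$. By the algebraization theorem, $\mathcal L^{p^u}$ extends to an open neighbourhood $\Omega$ of $D$. Since $U$ is smooth, every line bundle on $\Omega\cap U$ extends to $U$. Gluing gives an extension of $\mathcal L^{p^u}$ to $Z=\Omega\cup U$.
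\end{proof}

\begin{prop}\label{P:desc}
Let $f:T\to Z$ be a surjective morphism of projective schemes, and let $p_1,p_2:T\times_ZT\to T$ be the projections. Let $\mathcal L$ be a line bundle on $T$ such that $p_1^*\mathcal L$ and $p_2^*\mathcal L$ have the same degree on every curve. Then a positive power of $\mathcal L$ is the pullback of a line bundle on $Z$.
\end{prop}

\begin{proof}
A numerically trivial line bundle on a projective scheme over $\F$ is torsion \cite[Lemma 2.16]{Keel}. So, after replacing $\mathcal L$ by a power, there is an isomorphism $p_1^*\mathcal L\cong p_2^*\mathcal L$. It satisfies the cocycle condition up to a global unit on $T\times_ZT\times_ZT$. This unit lies in a finite-dimensional $\F$-algebra, and so has finite order. After passing to a further power we have a descent datum. By the descent theorem, $\mathcal L$ lies in the image of $\Pic(Z)[1/p]\to\Pic(T)[1/p]$.
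\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Shrinking $T^\circ$, we may assume that it is affine. Choose a projective compactification of $T^\circ$ which maps to $Y_3$, and apply de Jong's theorem on alterations \cite{dJ} to each of its components. We get a smooth projective scheme $T$ and a surjective morphism $f:T\to Y_3$. On a dense open subset of $T$ the morphism $f$ factors through $T^\circ$. We also write $f$ for the induced map to $Y$.

We first show that $f^*:H^2(Y)\to H^2(T)$ is injective. For $j\geq4$ the scheme $Y_j\setminus Y_{j-1}$ is smooth and affine of dimension $j$. By Artin vanishing and Poincar\'e duality its $H^2_c$ is zero. So each map $H^2(Y_j)\to H^2(Y_{j-1})$ is injective, and $H^2(Y)$ injects into $H^2(Y_3)$. By cohomological descent, the kernel of $H^2(Y_3)\to H^2(T)$ is filtered by subquotients of $H^1(T\times_{Y_3}T)$ and $H^0(T\times_{Y_3}T\times_{Y_3}T)$. It therefore has Frobenius weights at most $1$, while $H^2(Y)$ is pure of weight $2$ \cite{Del}. This proves injectivity.

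Now let $\alpha\in H^2(Y,\Q_\ell(1))$. By hypothesis (2), $f^*\alpha$ vanishes on a dense open subset of $T$. By purity it is a combination of the classes of the divisors in the complement. So we can write
$$f^*\alpha=\sum_i a_i\,c_1(\mathcal L_i),\qquad\mathcal L_i\in\Pic(T),$$
with $a_i\in\Q_\ell$ linearly independent over $\Q$. On $T\times_{Y_3}T$ we have $p_1^*f^*\alpha=p_2^*f^*\alpha$. Hence, for every curve $C$ in this fibre product,
$$\sum_ia_i\big(\deg_Cp_1^*\mathcal L_i-\deg_Cp_2^*\mathcal L_i\big)=0.$$
The degrees are integers, so each term vanishes.

By Proposition \ref{P:desc}, a power of each $\mathcal L_i$ comes from $Y_3$. By Proposition \ref{P:ext}, applied to $Y_4,\dots,Y_N$ in turn, a further power comes from $Y$. So there is a combination $\beta$ of divisor classes on $Y$ with $f^*\beta=f^*\alpha$. Since $f^*$ is injective, $\alpha=\beta$.\qed

\section{Ekedahl--Oort strata of small dimension}\label{S:EO}

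\subsection{Notations}\label{PEL}
In this section either $s=2$ and $m\geq6$, or $s=1$ and $m\geq7$.

Let $\mathbf G$ be the $\Q$-group of unitary similitudes of $V$ with rational multiplier. It is the group of a PEL datum with symmetric domain $X$. Let $K$ be a neat compact open subgroup of its finite adelic points and put $\Gamma'=\mathbf G(\Q)\cap K$. An element of $\Gamma'$ has multiplier $1$. Its determinant is a unit with all absolute values equal to $1$, hence a root of unity, hence $1$. So $\Gamma'$ is a congruence subgroup of $\SU(V)(F)$, and it is as small as we like when $K$ is small.

The variety $S'=S(\Gamma')$ is a connected component of the complex fibre of the moduli scheme $\mathcal M$ of abelian varieties attached to this datum \cite{Kot,Lan}. That fibre is projective because $V$ is anisotropic. Choose a number field $M'\supset M$ over which its components are defined. Then choose an integer $n$ such that $\mathcal M$ is smooth and projective over $\cO_{M'}[1/n]$, and such that every prime $p\nmid n$ is odd, unramified in $E$, and hyperspecial for $K$.

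Let $v'\nmid n$ be an inert place of $M'$, and let $Y$ be the fibre of $\mathcal M$ over the algebraic closure $\F$ of its residue field. Our aim is to prove the following.

\begin{thm}\label{T:H2}
The space $H^2(Y,\Q_\ell(1))$ is spanned by classes of divisors.
\end{thm}

\subsection{The stratification}\label{strata}
We use the notation of G\"ortz and He \cite{GH}. Let $\breve\Q_p$ be the completed maximal unramified extension of $\Q_p$, with Frobenius $\sigma$. Let $\widetilde{\mathsf W}$ be the Iwahori--Weyl group of $\mathbf G$ over $\breve\Q_p$. For a set $J$ of affine simple reflections, let $\mathsf W_J$ be the subgroup it generates and $P_J$ the corresponding parahoric subgroup. Let $\mathcal I=P_\emptyset$. From now on $J$ is the type of the hyperspecial subgroup defined by $K$. Let $\mu$ be the minuscule cocharacter of the datum and let $\tau$ be the element of length zero in the double coset $\mathsf W_J\,\mu(p)\,\mathsf W_J$.

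The Ekedahl--Oort strata $Y^w$ are indexed by the elements $w\in\mathsf W_J\tau\mathsf W_J$ which have minimal length in $\mathsf W_Jw$. A point lies in $Y^w$ if the Frobenius of its Dieudonn\'e module is $\sigma$-conjugate under $P_J$ to an element of $\mathcal Iw\mathcal I$ \cite[Theorem 1.1]{Vie}. We need two facts.
\begin{itemize}
\item The stratum $Y^w$ is smooth of pure dimension equal to the length of $w$. Its boundary is a union of strata of smaller dimension \cite{VW}.
\item Some positive power of the Hodge line bundle has a section $h_w$ on the closure of $Y^w$ whose non-vanishing locus is exactly $Y^w$ (\cite[Theorem 4.5.4]{Box}, see also \cite{GK}).
\end{itemize}
Let $Y_j$ be the union of the strata of dimension at most $j$, with its reduced structure.

\begin{lem}\label{L:h1}
The $Y_j$ satisfy hypothesis \textup{(1)} of Theorem \ref{T3}.
\end{lem}

\begin{proof}
The subset $Y_j$ is closed. The strata $Y^w$ of dimension $j$ are open in it, and $Y_j\setminus Y_{j-1}$ is their disjoint union. For each such $w$, a power of $h_w$ vanishes on the scheme-theoretic intersection of the closure of $Y^w$ with $Y_j\setminus Y^w$. This power therefore extends by zero to $Y_j$. We raise these extensions to powers of a common weight and add them. The sum has non-vanishing locus $Y_j\setminus Y_{j-1}$. Finally, the Hodge line bundle is ample on the projective scheme $Y$.
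\end{proof}

\subsection{}
Write $w=x\tau$. Let $\supp_\sigma(w)$ be the smallest $\tau\sigma$-stable set of affine simple reflections containing those which occur in $x$. We say that $w$ is \emph{of finite Coxeter type} if $\mathsf W_{\supp_\sigma(w)}$ is finite and $x$ is a product of simple reflections lying in distinct $\tau\sigma$-orbits.

\begin{lem}\label{L:cox}
If $Y^w$ has dimension at most $3$, then $w$ is of finite Coxeter type. Moreover $\tau\sigma$ permutes the connected components of $\supp_\sigma(w)$ transitively.
\end{lem}

\begin{proof}
The place $v'$ identifies the connected components of the affine Dynkin diagram with the real places of $F$. The cocharacter $\mu$ is central on all components except the one belonging to $\tau_1$, which we call $\Delta$. It is a cycle. Label its nodes by $\Z/m$ so that $0$ is the node outside $J$ and $\tau$ acts by $i\mapsto i+s$. Let $t_i$ be the reflection at the node $i$.

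Let $f$ be the residue degree of the prime of $F$ below $v'$. Then $\sigma^f$ is the first power of $\sigma$ which preserves $\Delta$. Since this prime is inert in $E$, the automorphism $\sigma^f$ acts on $\Delta$ by $i\mapsto-i$. Also $\tau$ acts trivially on the other components. So the $\tau\sigma$-orbits meet $\Delta$ in the orbits of the involution
$$i\longmapsto s-i.$$

We have $\mathsf W_J\tau\mathsf W_J=\mathsf W_J\mathsf W_{\tau(J)}\tau$. So $x$ lies in the symmetric group generated by the $t_i$ with $i\neq s$, and if $x\neq1$ every reduced word for $x$ begins with $t_0$. Such elements correspond to the Young diagrams in an $s\times r$ rectangle, the length being the number of boxes. Those of length at most $3$ are
$$1,\quad t_0,\quad t_0t_{-1},\quad t_0t_{-1}t_{-2},$$
and, when $s=2$, also
$$t_0t_1,\quad t_0t_1t_{-1}.$$

If $s=1$, the relevant orbits are $\{0,1\}$, $\{-1,2\}$ and $\{-2,3\}$. Since $m\geq7$, they are distinct and miss the node $4$. If $s=2$, they are $\{0,2\}$, $\{-1,3\}$, $\{-2,4\}$ and $\{1\}$. Since $m\geq6$, they are distinct, and no element of the list meets all four.

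In each case the letters of $x$ lie in distinct orbits, and $\supp_\sigma(w)$ does not contain $\Delta$. By $\tau\sigma$-stability it contains no component of the diagram, so it generates a finite group. The last assertion holds because the letters of $x$ form a connected set of nodes.
\end{proof}

\subsection{Deligne--Lusztig varieties}
Let $w=x\tau$ be as in Lemma \ref{L:cox}, of length $d$, and put $P=P_{\supp_\sigma(w)}$. The reductive quotient of $P$ carries the Frobenius $\tau\sigma$, and $x$ is a Coxeter element for it. Let $X(x)$ be the corresponding Deligne--Lusztig variety. It is smooth and affine of dimension $d$.

Suppose $d>0$. By Lemma \ref{L:cox}, the adjoint group is the restriction of scalars of an absolutely simple group of type $A_d$, ${}^2A_{2d-1}$ or ${}^2A_{2d}$, over a field with $q_0$ elements say. Up to universal homeomorphism, $X(x)$ is a Coxeter variety of that group. Lusztig \cite[Theorem 6.1 and (7.3)]{Lus} determined the eigenvalues of Frobenius on $H_c^{d+j}(X(x))$:
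\begin{itemize}
\item in the split case, the only eigenvalue over $\F_{q_0}$ is $q_0^{j}$;
\item in the unitary cases, the eigenvalues over $\F_{q_0^2}$ are among $q_0^{2j}$, $-q_0^{2j+1}$ and $-q_0^{2j+3}$.
\end{itemize}

\begin{lem}\label{L:weight}
The weight $2$ does not occur in $H^2(X(x),\Q_\ell)$.
\end{lem}

\begin{proof}
For $d\leq1$ this group is zero. For $d\geq2$ take $j=d-2$ in Lusztig's list. The only even weight in $H_c^{2d-2}(X(x))$ is then $2d-4$. By Poincar\'e duality the only even weight in $H^2(X(x))$ is $4$.
\end{proof}

\subsection{Proof of Theorem \ref{T:H2}}
By Lemma \ref{L:h1} it remains to check hypothesis (2) of Theorem \ref{T3}. Let $w=x\tau$ index a stratum of dimension at most $3$, and keep the notation above.

We have $\mathcal Iw\mathcal I\subset P\tau$. By Lang's theorem every element of $P\tau$ is $\sigma$-conjugate to $\tau$. So $Y^w$ lies in the basic locus. By the uniformization theorem \cite[Theorem 6.30]{RZ}, the basic locus is a finite union of quotients
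$$\mathbf I(\Q)\backslash\big(\mathcal N\times\mathbf G(\A^p_{\Q,f})/K^p\big).$$
Here $\mathcal N$ is the reduced Rapoport--Zink space. The group $\mathbf I$ is an inner form of $\mathbf G$ which agrees with $\mathbf G$ at the finite places other than $p$, and $\mathbf I(\Q_p)$ is the $\sigma$-centralizer $\mathbb J$ of $\tau$.

The perfection of $\mathcal N$ is the affine Deligne--Lusztig variety of $(\mu,\tau)$ \cite[Proposition 3.11]{Zhu}. By \S\ref{strata}, its part above $Y^w$ is the image of
$$X_w(\tau)=\{g\mathcal I\;:\;g^{-1}\tau\sigma(g)\in\mathcal Iw\mathcal I\}.$$
Since $\mathsf W_{\supp_\sigma(w)}$ is finite, \cite[Proposition 2.2.1]{GH} gives
$$X_w(\tau)=\bigsqcup_{g\in\mathbb J/(\mathbb J\cap P)}g\cdot X(x).$$
The group $\mathbb J\cap P$ is compact and open in $\mathbb J$, so the double coset space
$$\mathbf I(\Q)\backslash\mathbf I(\A_{\Q,f})/(\mathbb J\cap P)K^p$$
is finite. Therefore $Y^w$ is the union of the images of finitely many morphisms $X(x)_{\mathrm{perf}}\to Y$. As $Y$ is of finite type, each of them factors through a Frobenius twist of $X(x)$.

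Let $T^\circ$ be the disjoint union of these twists, for all $w$ of length at most $3$. It is smooth and maps onto $Y_3$. The map is defined over some finite field, so it respects weights. The group $H^2(Y,\Q_\ell)$ is pure of weight $2$, so its image in $H^2(T^\circ,\Q_\ell)$ is zero by Lemma \ref{L:weight}. This is hypothesis (2), and Theorem \ref{T3} applies.\qed

\subsection{Proof of Theorem \ref{T2}}
We treat the case of Remark 3 of the introduction at the same time. In \S\ref{PEL}, choose $K$ so small that $\Gamma'\subset\Gamma$ and Theorem \ref{T:gen} holds for $\pr:S'\to S$. After enlarging $M'$ and $n$, the map $\pr$ extends to a finite \'etale map from a component of $\mathcal M$ to the chosen model of $S$ over $\cO_{M'}[1/n]$. Let $v\nmid n$ be an inert place of $M$ and let $v'$ be a place of $M'$ above it. Then $S'_{v',\F}$ is a connected component of $Y$. By Theorem \ref{T:H2} all its classes of degree $2$ are algebraic.

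Let $2c<\nu$ and let $\alpha\in H^{2c}(S_{v,\F},\Q_\ell(c))$. Smooth and proper base change identifies the cohomology rings of the complex and special fibres, compatibly with $\pr^*$. Since $s\leq2$ and $\alpha$ has even degree, Theorem \ref{T:gen} expresses $\pr^*\alpha$ as a polynomial in classes of degree $2$ and in the Chern classes. The Chern classes are algebraic on $S'$ over $\C$, hence over $\overline\Q$, and so their specializations are algebraic. Thus $\pr^*\alpha$ is algebraic, and so is
$$\alpha=\frac1{\deg\pr}\,\pr_*\pr^*\alpha.$$
The case $2(N-c)<\nu$ follows from the hard Lefschetz theorem, as in Section \ref{S:ball}.\qed

\begin{thebibliography}{99}

\bibitem{BMM} N. Bergeron, J. Millson and C. Moeglin, \emph{The Hodge conjecture and arithmetic quotients of complex balls}, Acta Math. 216 (2016), 1--125. Numbering as in arXiv:1306.1515.

\bibitem{BdJ} B. Bhatt and A. J. de Jong, \emph{Lefschetz for local Picard groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

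\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Box} G. Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, thesis, arXiv:1507.05922.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GK} W. Goldring and J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).

\bibitem{GH} U. G\"ortz and X. He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. 3 (2015); arXiv:1311.6263.

\bibitem{HTX} D. Helm, Y. Tian and L. Xiao, \emph{Tate cycles on some unitary Shimura varieties mod $p$}, Algebra Number Theory 11 (2017).

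\bibitem{vdH} T. van den Hove, \emph{Cycles on splitting models of Shimura varieties}, arXiv:2603.08870.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem{Keel} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

\bibitem{Kot} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).

\bibitem{Lan} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton Univ. Press, 2013.

\bibitem{Liu} Y. Liu, \emph{Fourier--Jacobi cycles and arithmetic relative trace formula}, Camb. J. Math. 9 (2021), 1--147.

\bibitem{Lus} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).

\bibitem{Mil} J. S. Milne, \emph{Lefschetz motives and the Tate conjecture}, Compositio Math. 117 (1999), 45--76.

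\bibitem{Mil2} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

\bibitem{MR} V. K. Murty and D. Ramakrishnan, \emph{The Albanese of unitary Shimura varieties}, in: The zeta functions of Picard modular surfaces, CRM, Montr\'eal, 1992.

\bibitem{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, github.com/openai/math.

\bibitem{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Algebraic and Formal Geometry'', section ``Application to Lefschetz theorems''.

\bibitem{ST} M. Stover and D. Toledo, \emph{Residual finiteness for central extensions of lattices in $\mathrm{PU}(n,1)$ and negatively curved projective varieties}, arXiv:2108.12404.

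\bibitem{T66} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).

\bibitem{T94} J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994), 71--83.

\bibitem{TX} Y. Tian and L. Xiao, \emph{Tate cycles on some quaternionic Shimura varieties mod $p$}, Duke Math. J. 168 (2019).

\bibitem{Vie} E. Viehmann, \emph{Truncations of level 1 of elements in the loop group of a reductive group}, Ann. of Math. 179 (2014).

\bibitem{VW} E. Viehmann and T. Wedhorn, \emph{Ekedahl--Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. 356 (2013).

\bibitem{VZ} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).

\bibitem{WZ} T. Wedhorn and P. Ziegler, \emph{Tautological rings of Shimura varieties and cycle classes of Ekedahl--Oort strata}, arXiv:1811.04843.

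\bibitem{XZ} L. Xiao and X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
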